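\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\GC}{\operatorname{GC}}
\newcommand{\GK}{\operatorname{GKdim}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\codim}{\operatorname{codim}}

\title{A Goldie algebra of quadratic growth is PI or has finitely many curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a prime ideal $P$ of an algebra $A$ a curve if $A/P$ has Gelfand--Kirillov dimension one. Bell and Smoktunowicz conjectured that in a prime Noetherian algebra of quadratic growth satisfying no polynomial identity, the number of curves is bounded in terms of the growth constant $\GC(A)$. Over an algebraically closed field, we show that the number of curves is finite, with a bound depending only on $\GC(A)$ and the Goldie rank. For domains the bound is $56\GC(A)^3$, which proves the conjecture in that case. We also show that a non-PI domain of quadratic growth over any field has at most $2\GC(A)+1$ curves with commutative quotient, and that this is sharp.
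\end{abstract}

\maketitle

\section{Curves and the growth constant}

For a finitely generated algebra $A$ over a field $k$, a \emph{frame} is a finite dimensional subspace $V$ that contains $1$ and generates $A$. The algebra has \emph{quadratic growth} if $\dim V^n$ lies between two positive multiples of $n^2$, and its \emph{growth constant} is then
$$
\GC(A):=\inf_V c(V),\qquad\text{where}\qquad c(V):=\limsup_{n\to\infty}\frac{\dim V^n}{n^2}.
$$
Prime algebras of quadratic growth play the role of affine surfaces in noncommutative geometry. Accordingly, we call a prime ideal $P$ a \emph{curve} if $\GK(A/P)=1$. A commutative surface has infinitely many curves. The familiar examples that satisfy no polynomial identity (that are not PI) behave very differently: the complex Weyl algebra has no curves, and a generic quantum plane has two.

Bell and Smoktunowicz~\cite{BS} proved that a prime \emph{monomial} algebra of quadratic growth has finitely many curves, and that this fails if one only assumes Gelfand--Kirillov dimension two. They conjectured~\cite[Conjecture 1.2]{BS} that there is a function $\Phi$ such that every finitely generated prime Noetherian non-PI algebra of quadratic growth, over any field, has at most $\Phi(\GC(A))$ curves. They added that they knew no example with more than $2\GC(A)+1$.

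For connected graded domains, one has the structure theory of Artin and Stafford~\cite{AS}. Without a grading much less is known. A non-PI prime Goldie algebra of quadratic growth has finitely many curves of each fixed PI degree, and so countably many in all (see~\cite{Mo}), and over an uncountable field Bell~\cite{B2} showed that it is primitive. These results do not control curves of unbounded PI degree. To our knowledge, finiteness of the set of curves was open even for complex Noetherian domains. We prove the following (the terminology is recalled in Section~\ref{sec:background}):

\begin{theorem}\label{th:main}
Let $k$ be algebraically closed, and let $A$ be a finitely generated prime right Goldie $k$-algebra of quadratic growth that is not PI. Then $A$ has finitely many curves. If $A$ has Goldie rank $r$, their number is at most $2\cdot10^7\,r^8\GC(A)^6$, and if $A$ is a domain, it is at most $56\GC(A)^3$.
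\end{theorem}

Thus, over algebraically closed fields, the finiteness predicted by Bell and Smoktunowicz always holds, and their conjecture holds for domains and for every class of algebras of bounded Goldie rank. No Noetherian hypothesis is needed. The theorem falls short of the full conjecture in two respects. We do not remove the dependence on $r$, and over other fields we obtain finiteness only when $A\otimes\bar k$ is right Noetherian (Corollary~\ref{cor:fields}).

The method comes from symbolic dynamics. To control the automorphisms of a shift of low complexity, Cyr and Kra~\cite{CK} pass down a chain of subshifts. By the Morse--Hedlund Theorem each step uses up a definite amount of complexity, so the chain is short. They then choose, by the pigeonhole principle, a scale at which a counting function barely increases (Lemmas 4, 5 and 11 of their preprint). We apply these two steps to the module $L=k(\xi)\otimes_{k[\xi]}A$ attached to an element $\xi\in A$. This module has linear growth, and it takes the place of the shift. A descending chain bounds the dimension of its endomorphism algebra, which is the kernel of the commutator with $\xi$. A good scale converts this into a bound on the cokernel, and every curve on which $\xi$ is transcendental contributes to the cokernel. The remaining curves, on which all elements of low degree are algebraic, are handled by a second descending chain together with a dimension count.

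Counting along chains of ideals also appears in~\cite{B1,BS}. Centralizers and centers were bounded by growth arguments in~\cite{BSm,SZ}, and Lemmas~\ref{lem:center} and~\ref{lem:remove} are variants of those arguments. The outcome is analogous to the theorem of Darboux and Jouanolou~\cite{J} that a plane vector field with many invariant curves has a rational first integral.

For curves with commutative quotient the second chain is not needed, and we obtain exactly the bound suggested in~\cite{BS}:

\begin{theorem}\label{th:main2}
Let $A$ be a finitely generated domain of quadratic growth over any field, and assume that $A$ is not PI. Then at most $2\GC(A)+1$ curves $P$ have $A/P$ commutative. For every integer $m\geq2$, equality holds for some complex Noetherian domain with $2\GC(A)+1=m$.
\end{theorem}

\section{Background}\label{sec:background}

\subsection{Growth}
All algebras are unital. We use two classical theorems about a finitely generated algebra $B$ with frame $V$. Bergman's Gap Theorem (see~\cite[Theorem 2.5]{KL} and its proof) says that either $\dim V^n\geq\binom{n+2}{2}$ for all $n$, or $\dim V^n=O(n)$. The theorem of Small, Stafford and Warfield~\cite{SW,SSW} says that if $\GK B\leq1$, then $B$ is PI. If $B$ is moreover semiprime, then it is Noetherian and is a finite module over its center. Consequently,
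\begin{equation}\label{eq:gap}
\text{if $B$ is not PI, then }\dim V^n\geq\binom{n+2}{2}\text{ for all }n.
\end{equation}
In particular, $c(V)\geq1/2$ in that case. Note also that $V^n$ is a frame and $c(V^n)\leq n^2c(V)$.

If $R_0\supset R_1\supset\dots\supset R_m$ are subspaces of a vector space and $U$ is a finite dimensional subspace, then
\begin{equation}\label{eq:layers}
\dim U\geq\dim(U\cap R_m)+\sum_{i=1}^m\dim\frac{U\cap R_{i-1}}{U\cap R_i}.
\end{equation}
This is how we add up the costs of the steps in a chain.

\subsection{Curves}\label{sec:curves}
Let $P$ be a curve of $A$. Then $A/P$ has linear growth and is a finite module over its center $C_P$, which is an affine domain of dimension one. Every nonzero ideal of $A/P$ contains a nonzero central element, and so has finite codimension. In particular, no curve contains another.

Let $P_1,\dots,P_m$ be distinct curves, and set $I_0=A$ and $I_i=P_1\cap\dots\cap P_i$. Since $P_i$ is prime, $I_{i-1}\not\subset P_i$, and so $A/(I_{i-1}+P_i)$ is finite dimensional. By induction on $m$,
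\begin{equation}\label{eq:crt}
A\to\bigoplus_{i=1}^mA/P_i\quad\text{has finite dimensional cokernel.}
\end{equation}

Suppose now that $k$ is algebraically closed, and let $K_P$ be the fraction field of $C_P$. An element $w\in A$ acts by left multiplication on the finite dimensional $K_P$-vector space $(A/P)\otimes_{C_P}K_P$. It is algebraic over $k$ modulo $P$ if and only if the characteristic polynomial of this operator has coefficients in $k$. For $w$ in a frame $W$, these coefficients are polynomials over $K_P$ in the coordinates of $w$. Expanding them in a $k$-basis of $K_P$ that contains $1$, we see that
$$
\{w\in W\colon w\text{ is algebraic modulo }P\}
$$
is Zariski closed in $W$. If this set is all of $W$, we say that \emph{$W$ is algebraic modulo $P$}. In that case the determinant $N_P(w)$ of the operator is a homogeneous polynomial on $W$ of positive degree, with coefficients in $k$.

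\subsection{Goldie algebras}
A prime right Goldie algebra $A$ has a simple Artinian right quotient ring $Q\cong M_r(D)$, where $D$ is a division ring and $r$ is the \emph{Goldie rank} (see~\cite[Chapter 2]{MR}). Regular elements of $A$ are units in $Q$, and any finitely many elements of $Q$ have a common right denominator. Every nonzero ideal of $A$ contains a regular element. Hence, if $A$ has quadratic growth, every proper quotient of $A$ has Gelfand--Kirillov dimension at most one~\cite[Proposition 3.15]{KL}. Prime right Noetherian algebras are right Goldie. So are domains of quadratic growth, since they contain no free subalgebra on two generators.

We use the following observation several times. Suppose that $Q$ acts linearly on a vector space over a division ring. Then a finite dimensional subspace that is stable under $A$ is stable under $Q$, because each regular element of $A$ acts on it injectively, and hence bijectively.

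Finally, if $k$ is algebraically closed, $B$ is a $k$-algebra that is a domain, and $E$ is a field extension of $k$, then $B\otimes_kE$ is a domain. Indeed, a product of two nonzero elements equal to zero would specialize to such a product in $B$, by the Nullstellensatz.

\section{Technical Lemmas}

In this section and the next, unless stated otherwise, $A$ is a finitely generated prime right Goldie $k$-algebra of quadratic growth that is not PI, and $Q=M_r(D)$ is its quotient ring. The field $k$ is arbitrary until Lemma~\ref{lem:few}.

The first lemma is the linear form of the Morse--Hedlund argument~\cite{MH}:

\begin{lemma}\label{lem:mh}
Let $\Delta$ be a division ring, let $X$ be a $(\Delta,A)$-bimodule, and let $y\in X$ be such that $\Delta yA$ is infinite dimensional over $\Delta$. For any frame $W$, there are elements $u_b\in W^b$, for $b\geq0$, such that the vectors $yu_b$ are linearly independent over $\Delta$.
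\end{lemma}

\begin{proof}
If $\Delta yW^b=\Delta yW^{b+1}$ for some $b$, then this finite dimensional space is stable under $W$, and so equals $\Delta yA$. Hence the spaces $\Delta yW^b$ increase strictly. Take $u_0=1$, and for $b\geq1$ take $u_b\in W^b$ with $yu_b\notin\Delta yW^{b-1}$.
\end{proof}

The next lemma is known (see~\cite{SZ} for domains), and we include the short proof.

\begin{lemma}\label{lem:center}
The center of $Q$ is algebraic over $k$.
\end{lemma}

\begin{proof}
Suppose that $z$ is central and transcendental. Let $V$ be a frame, and write $z=ab^{-1}$ with $a,b\in V^g$ and $b$ regular. The $k(z)$-algebra $k(z)A$ is finitely generated and not PI. By~\eqref{eq:gap}, the space $V^n$ contains $\binom{n+2}{2}$ elements $y_i$ that are independent over $k(z)$. The elements
$$
z^jb^ny_i=a^jb^{n-j}y_i,\qquad 0\leq j\leq n,
$$
are independent over $k$ and lie in $V^{(g+1)n}$. Thus $\dim V^{(g+1)n}\geq(n+1)\binom{n+2}{2}$ for all $n$, contradicting quadratic growth.
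\end{proof}

For the next three lemmas, fix a frame $W$ and an element $\xi\in W$. Let $t$ be a central indeterminate and set $F=k(t)$. We let $t$ act on $A$ and on $Q$ as left multiplication by $\xi$. This makes $Q$ a right $Q[t]$-module of finite length, whose submodules are the right ideals $N$ of $Q$ with $\xi N\subset N$. Fix a composition series
\begin{equation}\label{eq:series}
Q=N_0\supset N_1\supset\dots\supset N_\ell=0,\qquad X_i:=N_{i-1}/N_i.
\end{equation}
Each $\Delta_i:=\End_{Q[t]}(X_i)$ is a division ring, which we write on the left of $X_i$. We call $X_i$ \emph{transcendental} if no nonzero element of $k[t]$ annihilates it. In that case $F$ is a central subfield of $\Delta_i$ and $F\otimes_{k[t]}X_i=X_i$. Otherwise $F\otimes_{k[t]}X_i=0$.

Each transcendental step of this chain uses up a definite amount of growth:

\begin{lemma}\label{lem:remove}
Suppose that $X_i$ is transcendental, and let $h$ be a positive integer with $h\leq\dim_F\Delta_i$. Then there exists $g$ such that for all $j\geq0$,
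$$
\dim_k\frac{W^{g+j}\cap N_{i-1}}{W^{g+j}\cap N_i}\geq h\binom{j+2}{2}.
$$
\end{lemma}

\begin{proof}
Write $X=X_i$ and $\Delta=\Delta_i$. We first show that $X$ is infinite dimensional over $\Delta$. If $y_1,\dots,y_p$ were a basis, then the map $Q[t]\to X^p$ given by $f\mapsto(y_1f,\dots,y_pf)$ would have as its kernel the annihilator of $X$. This ideal would be nonzero, since $X^p$ has finite length over $Q$ and $Q[t]$ does not. As $Q$ is simple, a nonzero ideal of $Q[t]$ contains a monic polynomial $f$ whose degree is minimal among its nonzero elements. Commutators of $f$ with elements of $Q$ have smaller degree and so vanish. Thus $f$ has central coefficients, and by Lemma~\ref{lem:center} it divides a nonzero element of $k[t]$. This is impossible, as $X$ is transcendental.

Choose $\delta_1,\dots,\delta_h\in\Delta$ independent over $F$, and choose $y_0\in X$ nonzero. Let $q_s\in N_{i-1}$ represent $\delta_sy_0$. Take a regular element $d\in A$ and an integer $g$ such that $q_sd\in W^g$ for all $s$, and set $y=y_0d$. Then $y\neq0$. If $\Delta yA$ were finite dimensional over $\Delta$, it would be stable under $Q$. It is also stable under $t\in\Delta$, so it would equal the simple module $X$, which we have just excluded. Hence Lemma~\ref{lem:mh} gives $u_b\in W^b$ such that the $yu_b$ are independent over $\Delta$.

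The elements $t^a\delta_s$ of $\Delta$ are independent over $k$, and therefore so are the vectors
$$
t^a\delta_s\,yu_b\in X,\qquad a+b\leq j,\quad 1\leq s\leq h.
$$
There are $h\binom{j+2}{2}$ of them, and they are represented by the elements $\xi^aq_sd\,u_b$ of $W^{g+j}\cap N_{i-1}$.
\end{proof}

Now define
$$
L:=F\otimes_{k[t]}A .
$$
This is a vector space over $F$ with a right action of $A$. More generally, for any $(k[t],A)$-bimodule $M$, we consider the $F$-linear operator
$$
\partial v:=v\xi-tv\qquad\text{on }F\otimes_{k[t]}M.
$$
On $L$, the kernel of $\partial$ is the space of endomorphisms of $L$, each identified with its value at $1\otimes1$. The chain~\eqref{eq:series} bounds its dimension:

\begin{lemma}\label{lem:chain}
Let $\sigma=2c(W)$. Then $\dim_F\ker(\partial|_L)\leq\sigma^2$.
\end{lemma}

\begin{proof}
Let $T$ be the set of indices $i$ for which $X_i$ is transcendental, and choose positive integers $h_i\leq\dim_F\Delta_i$ for $i\in T$. By Lemma~\ref{lem:remove} and~\eqref{eq:layers}, there exists $g$ such that
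$$
\dim W^{g+j}\geq\Bigl(\sum_{i\in T}h_i\Bigr)\binom{j+2}{2}\qquad\text{for all }j.
$$
It follows that $|T|\leq\sum_{i\in T}\dim_F\Delta_i\leq\sigma$.

Localization is exact, so $L$ is a subspace of $F\otimes_{k[t]}Q$. The latter has a filtration by $\partial$-stable subspaces whose nonzero quotients are the $X_i$ with $i\in T$. Therefore
$$
\dim_F\ker(\partial|_L)\leq\sum_{i\in T}\dim_F\ker(\partial|_{X_i}).
$$
The $Q$-linear maps $Q\to X_i$ are the maps $q\mapsto vq$, and such a map commutes with $t$ exactly when $v\xi=tv$. Thus $\ker(\partial|_{X_i})=\Hom_{Q[t]}(Q,X_i)$. The dimension of this space over $\Delta_i$ is at most the number of factors of~\eqref{eq:series} isomorphic to $X_i$, which is at most $|T|$. Hence the sum above is at most $|T|\sum_{i\in T}\dim_F\Delta_i\leq\sigma^2$.
\end{proof}

To pass from the kernel to the cokernel, we find scales at which $L$ grows slowly:

\begin{lemma}\label{lem:scale}
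Let $\sigma=2c(W)$. Then $\dim_F\coker(\partial|_L)\leq\sigma+\dim_F\ker(\partial|_L)$.
\end{lemma}

\begin{proof}
Let $L_j$ be the $F$-span of $1\otimes W^j$. Fix $J$. By extending a basis from each $L_j$ to the next, choose a basis of $L_J$ consisting of vectors $1\otimes a$, where $a\in W^{j(a)}$ and the vectors with $j(a)\leq j$ form a basis of $L_j$. The elements $\xi^ia$ with $0\leq i\leq J-j(a)$ lie in $W^J$ and are independent over $k$. Counting them gives
$$
\sum_{j=0}^J\dim_FL_j\leq\dim_kW^J.
$$
Let $R$ be the least integer greater than $\sigma$. If $\dim L_{j+1}-\dim L_j\geq R$ for all large $j$, then the left side is at least $RJ^2/2-O(J)$, which contradicts the definition of $c(W)$. So $\dim L_{j+1}-\dim L_j\leq\sigma$ for infinitely many $j$.

Since $\partial L_j\subset L_{j+1}$, for each such $j$ the image of $L_{j+1}$ in $\coker(\partial|_L)$ has dimension at most
$$
\dim L_{j+1}-\dim\partial L_j\leq\sigma+\dim\ker(\partial|_L).
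$$
These images increase with $j$ and exhaust the cokernel.
\end{proof}

The last two lemmas concern curves modulo which a whole frame is algebraic. For a field extension $E$ of $k$ and a subspace $U\subset A$, write $U_E=U\otimes_kE$. A second descending chain shows that a regular element degenerates along few curves:

\begin{lemma}\label{lem:few}
Let $k$ be algebraically closed, let $V$ be a frame, and let $P_1,\dots,P_m$ be distinct curves modulo each of which $V^n$ is algebraic. Let $E$ be a field extension of $k$. Suppose that $w\in V^n_E$ is regular in $A_E$ and that $N_{P_i}(w)=0$ for all $i$. Then $m\leq2c(V)n$.
\end{lemma}

\begin{proof}
With $I_i$ as in Section~\ref{sec:curves}, consider the chain of right ideals
$$
A_E=R_0\supset R_1\supset\dots\supset R_m\supset wA_E,\qquad R_i:=wA_E+(I_i)_E.
$$
Choose $z_i\in I_{i-1}$ whose image in $A/P_i$ is central and nonzero, and choose $g\geq n$ such that all $z_i$ lie in $V^g$.

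Let $M_i=A_E/(wA_E+(P_i)_E)$. This is a module over the commutative domain $C=C_{P_i}\otimes_kE$, which is infinite dimensional over $E$. Over the fraction field of $C$, left multiplication by $w$ on $(A/P_i)_E$ has determinant $N_{P_i}(w)=0$. So $M_i$ is not a torsion $C$-module, and hence $M_iz_i$ is infinite dimensional over $E$. As $z_i$ is central modulo $P_i$, the space $M_iz_i$ is the image of $z_iA_E$ in $M_i$. Since $R_i\subset wA_E+(P_i)_E$, the image of $z_iA_E$ in $R_{i-1}/R_i$ is also infinite dimensional. By Lemma~\ref{lem:mh} with $\Delta=E$, the image of $z_iV^j_E$ in $R_{i-1}/R_i$ has dimension at least $j+1$.

Write $f(j)=\dim V^j$. Because $w$ is regular, $V_E^{g+j}\cap R_m$ contains the subspace $wV_E^{g+j-n}$ of dimension $f(g+j-n)$. So~\eqref{eq:layers} gives
$$
f(g+j)-f(g+j-n)\geq m(j+1)\qquad\text{for all }j\geq0.
$$
Summing over the nonnegative values among $j=J,J-n,J-2n,\dots$, we obtain $f(g+J)\geq mJ^2/(2n)$. Letting $J\to\infty$ gives $m\leq2c(V)n$.
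\end{proof}

We also need a supply of regular elements:

\begin{lemma}\label{lem:regular}
Let $k$ be algebraically closed, let $V$ be a frame, and let $n\geq2r-2$. Let $Y$ be an irreducible closed subset of $V^n$ such that
$$
\codim Y<r^{-2}\dim V^{n-2r+2}.
$$
Let $E=k(Y)$ be its function field, and let $w\in V^n_E$ be its generic point. Then $w$ is regular in $A_E$.
\end{lemma}

\begin{proof}
The ring $D\otimes_kE$ is a domain, and it is left and right Noetherian because $E$ is a finitely generated field. Let $\mathbb D$ be its division ring of fractions, so that $A_E\subset M_r(\mathbb D)$. Suppose that $w$ is not invertible in $M_r(\mathbb D)$. Then there are a nonzero row $u$ and a nonzero column $v$ with $uw=0$ and $wv=0$. After clearing denominators, we may assume that their entries lie in $D\otimes_kE$.

Every $k$-derivation $\theta$ of $E$ acts on $D\otimes_kE$, and entrywise on matrices. We have
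$$
0=u\,\theta(wv)=u\,\theta(w)\,v+uw\,\theta(v)=u\,\theta(w)\,v.
$$
The coordinates of $w$ generate $E$, so $\theta\mapsto\theta(w)$ is injective. Since $k$ is perfect, the derivations form an $E$-vector space of dimension $\dim Y$. Thus the $E$-linear map $b\mapsto ubv$ on $V^n_E$ has a kernel of dimension at least $\dim Y$, and so
$$
\dim_E\,uV^n_Ev\leq\codim Y.
$$

Next consider the right $\mathbb D$-subspaces $V^jv\mathbb D$ of $\mathbb D^r$. If two consecutive ones coincide, their common value is stable under $A$, and hence under $Q$. As $Q$ contains the matrix units, it is then all of $\mathbb D^r$. So there are $a_1,\dots,a_r\in V^{r-1}$ such that the columns $a_jv$ form a basis. In the same way, there are $b_1,\dots,b_r\in V^{r-1}$ such that the rows $ub_i$ form a basis. The $E$-linear map
$$
x\mapsto(ub_i\,x\,a_jv)_{1\leq i,j\leq r}
$$
is therefore injective on $A_E$, and it sends $V_E^{n-2r+2}$ into $(uV^n_Ev)^{r^2}$. Hence $\dim V^{n-2r+2}\leq r^2\codim Y$, contrary to the hypothesis.
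\end{proof}

\section{Finiteness of the set of curves}

We begin with the curves that are detected by a single element. This step is valid over any field.

\begin{theorem}\label{thm:transverse}
Let $W$ be a frame of $A$, let $\xi\in W$, and set $\sigma=2c(W)$. The number of curves modulo which $\xi$ is transcendental over $k$ is at most $\sigma+\sigma^2$. If $A$ is a domain, it is at most $\sigma+1$.
\end{theorem}

\begin{proof}
Let $P_1,\dots,P_m$ be distinct curves modulo which $\xi$ is transcendental, with $m\geq1$, and set
$$
L^{(i)}:=F\otimes_{k[t]}(A/P_i)=L/LP_i.
$$
Each $L^{(i)}$ is finite dimensional over $F$. Indeed, if $p$ elements of $A/P_i$ are independent over $k[t]$, then the image of $W^j$ in $A/P_i$ has dimension at least $pj-O(1)$, and $A/P_i$ has linear growth. The vector $1\otimes1\in L^{(i)}$ is nonzero because $\xi$ is transcendental modulo $P_i$, and it is killed by $\partial$. An operator on a finite dimensional space that is not injective is not surjective, so $\coker(\partial|_{L^{(i)}})\neq0$.

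Finite dimensional $k[t]$-modules vanish on tensoring with $F$. So by~\eqref{eq:crt}, the map $L\to\bigoplus_iL^{(i)}$ is onto. It commutes with $\partial$, and it therefore induces a surjection on cokernels. Writing $e=\dim_F\ker(\partial|_L)$ and applying Lemma~\ref{lem:scale}, we get
\begin{equation}\label{eq:count}
m\leq\sum_{i=1}^m\dim_F\coker(\partial|_{L^{(i)}})\leq\dim_F\coker(\partial|_L)\leq\sigma+e.
\end{equation}
By Lemma~\ref{lem:chain}, $e\leq\sigma^2$, which proves the first statement.

Now assume that $A$ is a domain. Identify $F$ with the subfield $k(\xi)$ of the division ring $Q$, and $L$ with $FA\subset Q$. Then $\mathcal E:=\ker(\partial|_L)$ consists of the elements of $L$ that commute with $\xi$. For $y\in\mathcal E$, we have $yL=FyA\subset L$. So $\mathcal E$ is a subring of $Q$ containing $F$ in its center. As it is finite dimensional over $F$, it is a division ring. Left multiplication by $\mathcal E$ preserves $L$ and each $LP_i$, and it commutes with $\partial$. Each $\coker(\partial|_{L^{(i)}})$ is thus a nonzero vector space over $\mathcal E$, and so has dimension at least $e$ over $F$. Now~\eqref{eq:count} gives $me\leq\sigma+e$. Since $e\geq1$, we conclude that $m\leq\sigma+1$.
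\end{proof}

The general case follows once we bound the curves that no element of a suitable frame detects.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix a frame $V$ and write $c=c(V)$, so that $c\geq1/2$. Set
$$
n=\begin{cases}\lfloor4c\rfloor&\text{if }r=1,\\ \lceil32cr^2\rceil&\text{if }r>1.\end{cases}
$$
We claim that
\begin{equation}\label{eq:n}
2cn+1<r^{-2}\dim V^{n-2r+2}.
\end{equation}
If $r=1$, then $n+3>4c$, and so~\eqref{eq:gap} gives $\dim V^n\geq1+n(n+3)/2>2cn+1$. If $r>1$, then $n\geq16r^2\geq4r$, and so $n-2r+2\geq n/2$. In this case~\eqref{eq:gap} gives
$$
\dim V^{n-2r+2}>n^2/8\geq4cr^2n\geq r^2(2cn+1),
$$
which proves the claim. We divide the curves into two classes.

\smallskip\noindent
\textbf{Case 1}: curves modulo which $V^n$ is algebraic. Suppose that there are $m=\lfloor2cn\rfloor+1$ such curves $P_1,\dots,P_m$. The homogeneous polynomials $N_{P_1},\dots,N_{P_m}$ on $V^n$ all vanish at the origin, so their common zero set is nonempty. Let $Y$ be an irreducible component of it. By Krull's Height Theorem, $\codim Y\leq m$. By~\eqref{eq:n} and Lemma~\ref{lem:regular}, the generic point $w$ of $Y$ is regular. Since $N_{P_i}(w)=0$ for every $i$, Lemma~\ref{lem:few} gives $m\leq2cn$, a contradiction. So this class contains at most $2cn$ curves.

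\smallskip\noindent
\textbf{Case 2}: all other curves. Take finitely many of them. For each one, the elements of $V^n$ that are algebraic modulo it form a proper closed subset of $V^n$. As $k$ is infinite, some $\xi\in V^n$ avoids all of these subsets. Apply Theorem~\ref{thm:transverse} with $W=V^n$, recalling that $c(W)\leq cn^2$. It shows that this class contains at most $2cn^2+4c^2n^4$ curves, and at most $2cn^2+1$ if $A$ is a domain.

\smallskip
If $r=1$, then $A$ is a domain, $n\leq4c$, and the total number of curves is at most
$$
2cn+2cn^2+1\leq8c^2+32c^3+1\leq56c^3.
$$
If $r>1$, then $n\leq34cr^2$, and the total is at most
$$
2cn+2cn^2+4c^2n^4\leq12c^2n^4\leq2\cdot10^7\,r^8c^6.
$$
The first bound implies the second when $r=1$, since $c\geq1/2$. Taking the infimum over all frames completes the proof.
\end{proof}

Finiteness passes to other base fields whenever the Noetherian property survives extension of scalars:

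\begin{corollary}\label{cor:fields}
Let $A$ be a finitely generated prime non-PI algebra of quadratic growth over any field $k$. If $\bar A=A\otimes_k\bar k$ is right Noetherian, then $A$ has finitely many curves.
\end{corollary}

\begin{proof}
By faithful flatness, $A$ is right Noetherian. Let $\mathfrak p$ be one of the finitely many minimal primes of $\bar A$. If $\mathfrak p\cap A=0$, then $\bar A/\mathfrak p$ is not PI. It has quadratic growth by~\eqref{eq:gap}, and so it has finitely many curves by Theorem~\ref{th:main}. If $\mathfrak p\cap A\neq0$, then $\GK(\bar A/\mathfrak p)\leq1$, and $\bar A/\mathfrak p$ has at most one curve. Hence $\bar A$ has finitely many curves.

Let $P$ be a curve of $A$. The right Noetherian algebra $(A/P)\otimes_k\bar k$ is infinite dimensional, so one of its minimal primes has infinite codimension. This gives a curve $\bar P$ of $\bar A$ containing $P$. We have $\bar P\cap A=P$, because every ideal of $A$ properly containing $P$ has finite codimension. So distinct curves of $A$ give distinct curves of $\bar A$.
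\end{proof}

Small asked whether a prime Noetherian algebra of this size has bounded matrix images (see~\cite{BS}). We do not answer this, but Theorem~\ref{th:main} rules out infinite families of large simple modules:

\begin{corollary}
Let $A$ be as in Theorem~\ref{th:main}. For all sufficiently large $d$, there are only finitely many isomorphism classes of simple $A$-modules of dimension $d$.
\end{corollary}

\begin{proof}
Let $d$ exceed the PI degree of $A/P$ for each of the finitely many curves $P$, and let $J$ be the intersection of the annihilators of the simple modules of dimension $d$. The algebra $A/J$ is PI, so $J\neq0$. Thus $A/J$ is semiprime with $\GK(A/J)\leq1$. It is therefore Noetherian, and there are finitely many primes minimal over $J$. Each is a curve or a maximal ideal of finite codimension. A simple module of dimension $d$ is annihilated by one of these primes. By the choice of $d$, that prime is not a curve, and so it determines the module.
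\end{proof}

\section{Curves with commutative quotient}

When $A/P$ is commutative, every frame contains an element that is transcendental modulo $P$. This allows us to apply Theorem~\ref{thm:transverse} without passing to a power of the frame.

\begin{proof}[Proof of Theorem~\ref{th:main2}]
We may assume that $k$ is infinite. Indeed, replacing $k$ by a rational function field $k(s)$ preserves the hypotheses and the growth function of each frame, and it takes distinct curves with commutative quotient to distinct curves with commutative quotient.

Let $V$ be a frame, and let $P_1,\dots,P_m$ be distinct curves with each $A/P_i$ commutative. The algebraic elements of $A/P_i$ form a subalgebra. This subalgebra does not contain the image of $V$, since $A/P_i$ is infinite dimensional. So the elements of $V$ that are algebraic modulo $P_i$ form a proper subspace of $V$. Choose $\xi\in V$ outside these $m$ subspaces. Theorem~\ref{thm:transverse} gives $m\leq2c(V)+1$, and taking the infimum over $V$ proves the bound.

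To see that it is attained, fix $m\geq2$ and a polynomial $p\in\mathbb C[x]$ of degree $m$ with distinct roots $\alpha_1,\dots,\alpha_m$. Let
$$
A=\mathbb C\langle x,y\rangle/(yx-xy-p(x)).
$$
This is an Ore extension of $\mathbb C[x]$, and so it is a Noetherian domain with basis $\{x^ay^b\}$. In its quotient division ring, the elements $p(x)^{-1}y$ and $x$ have commutator $1$, so $A$ is not PI. Each $(x-\alpha_i)A$ is a two-sided ideal with quotient $\mathbb C[y]$. Thus $A$ has at least $m$ curves with commutative quotient.

Give $x$ weight $1$ and $y$ weight $m-1$. The defining relation rewrites $yx$ without increasing weight. So if $V$ is spanned by $1$, $x$ and $y$, then $V^n$ lies in the span of the monomials $x^ay^b$ with $a+(m-1)b\leq(m-1)n$. There are $(m-1)n^2/2+O(n)$ of these. Hence $A$ has quadratic growth and $2\GC(A)+1\leq m$. The bound just proved gives the reverse inequality, and it shows that $A$ has exactly $m$ curves with commutative quotient.
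\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} M.~Artin and J.~T.~Stafford, \emph{Noncommutative graded domains with quadratic growth}, Invent. Math. \textbf{122} (1995), 231--276.

\bibitem{B1} J.~P.~Bell, \emph{Simple algebras of Gelfand--Kirillov dimension two}, Proc. Amer. Math. Soc. \textbf{137} (2009), 877--883.

\bibitem{B2} J.~P.~Bell, \emph{A dichotomy result for prime algebras of Gelfand--Kirillov dimension two}, J. Algebra \textbf{324} (2010), 831--840.

\bibitem{BSm} J.~P.~Bell and L.~W.~Small, \emph{Centralizers in domains of Gelfand--Kirillov dimension 2}, Bull. London Math. Soc. \textbf{36} (2004), 779--785.

\bibitem{BS} J.~P.~Bell and A.~Smoktunowicz, \emph{The prime spectrum of algebras of quadratic growth}, J. Algebra \textbf{319} (2008), 414--431; arXiv:0704.2381.

\bibitem{CK} V.~Cyr and B.~Kra, \em{The automorphism group of a shift of slow growth is amenable}\em, arXiv preprint, August 2017.

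\bibitem{J} J.-P.~Jouanolou, \emph{\'Equations de Pfaff alg\'ebriques}, Lecture Notes in Math. \textbf{708}, Springer, 1979.

\bibitem{KL} G.~R.~Krause and T.~H.~Lenagan, \emph{Growth of algebras and Gelfand--Kirillov dimension}, revised edition, Grad. Stud. Math. \textbf{22}, Amer. Math. Soc., 2000.

\bibitem{MR} J.~C.~McConnell and J.~C.~Robson, \emph{Noncommutative Noetherian rings}, revised edition, Grad. Stud. Math. \textbf{30}, Amer. Math. Soc., 2001.

\bibitem{MH} M.~Morse and G.~A.~Hedlund, \emph{Symbolic dynamics}, Amer. J. Math. \textbf{60} (1938), 815--866.

\bibitem{Mo} V.~Moskowicz, \emph{Prime affine algebras of GK dimension two which are almost PI algebras}, arXiv:1102.1416.

\bibitem{SSW} L.~W.~Small, J.~T.~Stafford and R.~B.~Warfield, Jr., \emph{Affine algebras of Gelfand--Kirillov dimension one are PI}, Math. Proc. Cambridge Philos. Soc. \textbf{97} (1985), 407--414.

\bibitem{SW} L.~W.~Small and R.~B.~Warfield, Jr., \emph{Prime affine algebras of Gelfand--Kirillov dimension one}, J. Algebra \textbf{91} (1984), 386--389.

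\bibitem{SZ} S.~P.~Smith and J.~J.~Zhang, \emph{A remark on Gelfand--Kirillov dimension}, Proc. Amer. Math. Soc. \textbf{126} (1998), 349--352.

\end{thebibliography}

\end{document}
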